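\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\F{\mathbb{F}}
\newcommand\mlcs{m_{\mathrm{lcs}}}
\newcommand\mder{m_{\mathrm{der}}}

\title{A short proof that curves deep in the lower central series\\ have many self-intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malestein and Putman proved two lower bounds for the number of self-intersections of a nontrivial curve in the $k^{\text{th}}$ term of the lower central series of a surface group: a linear bound that depends on the surface, and a logarithmic bound that does not. We deduce both from one elementary fact about words in a free group. The same argument improves the logarithmic bound to $\sqrt{k/12}-1$ for all surfaces, and to $(k-3)/6$ for surfaces that are not closed.
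\end{abstract}

\section{Introduction}

Let $\Sigma$ be a connected orientable surface. Malestein and Putman \cite{MP} showed that a nontrivial curve lying deep in the lower central series of $\pi_1(\Sigma)$ must cross itself many times. The purpose of this paper is to give a simpler proof of their estimates.

We first fix notation. A closed curve is \emph{essential} if it is not nullhomotopic, and \emph{generic} if it is immersed in the interior of $\Sigma$ with only transverse double points. The \emph{self-intersection number} $i(w)$ of $w\in\pi_1(\Sigma)$ is the least number of double points of a generic curve freely homotopic to $w$. For a group $G$, put $\gamma_1(G)=G$ and $\gamma_{k+1}(G)=[\gamma_k(G),G]$. The quantity to be estimated is
\[
\mlcs(\Sigma,k)=\min\{\,i(w)\mid w\in\gamma_k(\pi_1(\Sigma)),\ w\neq 1\,\}.
\]

We start with surfaces with boundary. The first inequality below is \cite[Theorem 1.1]{MP}.

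\begin{theorem}\label{thm:bdry}
Let $\Sigma_{g,b}$ be a compact orientable surface of genus $g$ with $b\geq1$ boundary components and nonabelian fundamental group. For every $k\geq1$,
\[
\mlcs(\Sigma_{g,b},k)\geq\frac{k}{4g+b-1}-1
\qquad\text{and}\qquad
\mlcs(\Sigma_{g,b},k)\geq\frac{k-3}{6}.
\]
\end{theorem}

\noindent The proof is in \S\ref{sec:bdry}.

All our lower bounds come from the next theorem, which is proved in \S\ref{sec:blocks}. Let $F(S)$ be the free group on $S$ and let $\|w\|_S$ denote word length. A \emph{letter} is an element of $S\cup S^{-1}$. A \emph{block} is a word in which no letter is repeated; for example, $sts^{-1}t^{-1}$ is a block. Write $U_D$ for the group of upper unitriangular $D\times D$ matrices over $\F_2$. Since $\gamma_D(U_D)=1$, an element of $\gamma_k(G)$ can have nontrivial image under a homomorphism $G\to U_D$ only if $k<D$.

\begin{theorem}\label{thm:blocks}
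Suppose that $w\in F(S)$ is nontrivial and is a product of $m$ blocks. Then for some $d\leq\min\{\|w\|_S,\,6m-3\}$ there is a homomorphism $\rho\colon F(S)\to U_{d+1}$ with $\rho(w)\neq1$.
\end{theorem}

\noindent The bound $d\leq\|w\|_S$ recovers \cite[Theorem 1.2]{MP}, which was proved there with the Fox calculus. The new point is the bound $6m-3$, which ignores how long the blocks are. It is useful because a curve with $n$ double points turns out to be a product of $n+1$ blocks, whatever the genus.

\begin{remark}
Our matrices are a variant of the expansion of Magnus \cite{Magnus}, and the bound by word length is essentially his argument. See \cite{MP2} for that argument in right-angled Artin groups, and Keren \cite{Keren} for an improvement of the resulting length bound by a factor of two.
\end{remark}

For arbitrary surfaces, possibly closed or of infinite type, we obtain the following. It contains \cite[Theorem 1.3]{MP}, which has $\log_8(k)-1$ as its lower bound.

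\begin{theorem}\label{thm:general}
Let $\Sigma$ be an orientable surface with nonabelian fundamental group. For every $k\geq1$,
\[
\max\bigl\{\log_8(k),\ \sqrt{k/12}\,\bigr\}-1\ \leq\ \mlcs(\Sigma,k)\ \leq\ 8k^4.
\]
If $\Sigma$ is not closed, then also $\mlcs(\Sigma,k)\geq(k-3)/6$.
\end{theorem}

\noindent The lower bounds are proved in \S\ref{sec:general} and the upper bound in \S\ref{sec:upper}. As in \cite{MP}, they imply a theorem of Magnus \cite{Magnus}, Baumslag \cite{Baumslag} and Frederick \cite{Frederick}.

\begin{corollary}
Free groups and fundamental groups of closed orientable surfaces are residually nilpotent.
\end{corollary}

In \cite{MP}, the two lower bounds have unrelated proofs. The linear bound uses a polygonal model of the surface and iterated Fox derivatives. The logarithmic bound follows an idea of Hempel \cite{Hempel}: it removes double points one at a time in a tower of covers, and then estimates the index of the normal core of the tower. Here both follow from Theorem \ref{thm:blocks}. There is no induction on double points, and the only cover needed is a single cyclic cover when $\Sigma$ is closed. To our knowledge, no genus-independent bound better than the logarithmic one has appeared before.

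The topological ingredients have the following sources. Shrinking a spanning tree of the curve is the first step of \cite{MP}. The edge deletions that we perform next form a tree--cotree decomposition \cite{Eppstein}, and reading deleted edges as subwords of a boundary word is familiar from algorithms for testing homotopy \cite{DeyGuha,LazarusRivaud}. Arenas and Neumann-Coto \cite{AN} prove related bounds on word length. Making a subsurface into a retract of a finite cover goes back to Scott \cite{Scott}.

Finally, we recover and strengthen \cite[Theorem 1.5]{MP}. Put $G^{(1)}=G$ and $G^{(k+1)}=[G^{(k)},G^{(k)}]$, and define $\mder(\Sigma,k)$ like $\mlcs(\Sigma,k)$, with $G^{(k)}$ in place of $\gamma_k(G)$. We will use the standard inclusion $G^{(k)}\subset\gamma_{2^{k-1}}(G)$.

\begin{theorem}\label{thm:der}
Let $\Sigma$ be an orientable surface with nonabelian fundamental group. For every $k\geq3$,
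\[
\max\Bigl\{2^{\lceil k/2\rceil-2},\ \frac{2^{k-2}-3}{6}\Bigr\}\ \leq\ \mder(\Sigma,k)\ \leq\ 2^{4k-5}.
\]
\end{theorem}

\noindent This is proved in \S\ref{sec:der} and \S\ref{sec:upper}.

\section{Lower bounds}

In this section we assume Theorem \ref{thm:blocks} and derive the lower bounds from it.

\subsection{Lower central series, surfaces with boundary}\label{sec:bdry}

A \emph{rose} is a graph with one vertex, and its edges are its \emph{petals}.

\begin{lemma}\label{lem:rose}
Let $f$ be an essential generic curve with $n$ double points on $\Sigma_{g,b}$, where $b\geq1$. Then $\pi_1(\Sigma_{g,b})$ has a free basis $S$ such that $f$ is freely homotopic to a product of $n+1$ blocks, each of length at most $4g+b-1$.
\end{lemma}

\begin{proof}
If $n\geq1$, the image of $f$ is a graph with $n$ vertices and $2n$ edges, each traversed once. Shrink a spanning tree to a point, which does not change the surface. Then $f$ becomes the product of the $n+1$ petals of an embedded rose. If $n=0$, it already has this form.

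Add petals until each complementary region is a disc or a collar of a boundary circle. As long as a disc remains, connectedness provides a petal with a disc on one side and a collar on the other. Erase that petal, so that the two regions merge into a collar. We end with a rose $R$ that cuts the surface into $b$ annuli. Thus $R$ is a deformation retract, and its $2g+b-1$ petals form a free basis $S$.

One boundary circle of each annulus runs along $R$ and spells a nonempty cyclic word. Since the surface is oriented, these $b$ words together contain each letter exactly once. So none of them repeats a letter, and each has length at most $2|S|-(b-1)=4g+b-1$. An erased petal is a simple arc or loop in one of the annuli, with its ends on the circle along $R$. It is therefore homotopic to a path going at most once around that circle, and such a path spells a block of length at most $4g+b-1$. A petal that was not erased is a single letter.
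\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdry}]
Let $w\in\gamma_k(\pi_1(\Sigma_{g,b}))$ be nontrivial and let $n=i(w)$. By Lemma \ref{lem:rose}, a conjugate of $w$ is a product of $n+1$ blocks and has length at most $(4g+b-1)(n+1)$. Theorem \ref{thm:blocks} gives $k\leq(4g+b-1)(n+1)$ and $k\leq6n+3$.
\end{proof}

\subsection{Lower central series, arbitrary surfaces}\label{sec:general}

The idea for a closed surface is to lift the curve into one half of a cyclic cover, and then fold the other half onto it.

\begin{proof}[Proof of Theorem \ref{thm:general}, lower bounds]
Let $f$ be a generic curve with $n$ double points, based at one of its points, that represents a nontrivial element $w$ of $\gamma_k(\pi)$, where $\pi=\pi_1(\Sigma)$. We will show that
\begin{align}
k&\leq 6n+3 &&\text{if $\Sigma$ is not closed},\label{eq:open}\\
k&<4(n+1)(3n+2) &&\text{for every $\Sigma$}.\label{eq:all}
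\end{align}
This suffices, because $4(n+1)(3n+2)$ is at most $12(n+1)^2$ and at most $8^{n+1}$. For the latter, the two sides agree at $n=0$, and the left side grows by a factor of at most $5$ when $n$ increases by one.

Suppose that $\Sigma$ is not closed. A homotopy from $f$ to a product of iterated commutators lies in a compact connected subsurface with nonempty boundary. Applying Lemma \ref{lem:rose} and Theorem \ref{thm:blocks} in that subsurface gives \eqref{eq:open}, and hence \eqref{eq:all}.

Now let $\Sigma$ be closed. We may assume that $k\geq2$, so $f$ is nullhomologous. As in Lemma \ref{lem:rose}, shrink a spanning tree and add petals until all complementary regions are discs. The dual graph carries $H_1(\Sigma;\F_2)$, so it contains a nonseparating simple closed curve $c$. This curve misses the tree and crosses each petal at most once. Hence it crosses $f$ at most $n+1$ times, equally often in each direction.

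Let $q$ be the power of $2$ with $q\leq n+1<2q$. Cut $\Sigma$ along $c$ and glue $2q$ copies of the result in a ring, forming a cyclic cover $\widetilde\Sigma$. Since $f$ crosses $c$ fewer than $q$ times in each direction, it lifts to a closed curve inside the union $P$ of $q$ consecutive copies. The lift is essential and has at most $n$ double points. The other $q$ copies form a surface homeomorphic to $P$ with the same two boundary circles. By the classification of surfaces, there is a homeomorphism from that surface to $P$ fixing these circles pointwise. So $\widetilde\Sigma$ retracts onto $P$. Applying Lemma \ref{lem:rose} and Theorem \ref{thm:blocks} to $P$, we obtain
\[
\sigma\colon\pi_1(\widetilde\Sigma)\longrightarrow\pi_1(P)\longrightarrow U_{d+1}
\qquad\text{with $\sigma(w)\neq1$ and $d\leq6n+3$.}
\]

Induce $\sigma$ to a representation of $\pi$ over $\F_2$, of dimension $D=2q(d+1)$. Its restriction to the normal subgroup $\pi_1(\widetilde\Sigma)$ is the direct sum of $2q$ conjugates of $\sigma$. Thus $w$ acts nontrivially, and since the index $2q$ is a power of $2$, the image of $\pi$ is a $2$-group. That image is conjugate into $U_D$, which is a Sylow $2$-subgroup of $\mathrm{GL}_D(\F_2)$. Therefore $k<D\leq2(n+1)(6n+4)$, which is \eqref{eq:all}.
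\end{proof}

\begin{remark}
The factor $2q$ is the only reason that we get a square root for closed surfaces. We do not know whether they satisfy a linear bound independent of the genus.
\end{remark}

\subsection{Derived series}\label{sec:der}

\begin{proof}[Proof of Theorem \ref{thm:der}, lower bound]
Let $f$ be a generic curve with $n=i(w)$ double points representing a nontrivial $w\in\pi^{(k)}$, where $\pi=\pi_1(\Sigma)$. Lift $f$ to the noncompact cover with fundamental group $\pi^{(2)}$. Since $\pi^{(k)}\subset\gamma_{2^{k-2}}(\pi^{(2)})$, inequality \eqref{eq:open} gives $2^{k-2}\leq6n+3$. As $n$ is an integer, this also gives $n\geq2^{\lceil k/2\rceil-2}$ unless $k$ is $3$ or $5$. We treat these two values as in \cite{MP}.

For $k=3$ we must rule out $n=0$. Note that $w\in\gamma_4(\pi)$. If $\Sigma$ is not closed, \eqref{eq:open} applies. If $\Sigma$ is closed of genus $g$ and $f$ is simple, then $f$ separates, so $w=[a_1,b_1]\cdots[a_h,b_h]$ in suitable standard generators, with $0<h<g$. Map $\pi$ to the free group on $\{s,t\}$ by sending $a_1,b_g$ to $s$, sending $b_1,a_g$ to $t$, and killing the other generators. Then $w$ maps to the single block $[s,t]$, which is not in $\gamma_4$ by Theorem \ref{thm:blocks}.

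For $k=5$ we must rule out $n=1$. In that case the two subloops of $f$ are simple, and they are essential because $n$ is minimal. By the previous paragraph, neither lies in $\pi^{(3)}$. So $f$ lifts to a simple curve in the cover with fundamental group $\pi^{(3)}$. This lift lies in $(\pi^{(3)})^{(3)}=\pi^{(5)}$, contradicting the previous paragraph for that cover.
\end{proof}

\section{Upper bounds}\label{sec:upper}

For completeness we include the construction of \cite{MP}, which we have not changed.

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:der}, upper bounds]
Draw two noncommuting loops in general position and shrink a spanning tree of their union. The resulting embedded rose has two noncommuting petals $x_1$ and $y_1$. The subgroup they generate is free of rank two, since it is the fundamental group of an orientable surface, is nonabelian, and has two generators. With $[x,y]=xyx^{-1}y^{-1}$, put
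\[
x_{j+1}=[x_j,y_j]\qquad\text{and}\qquad y_{j+1}=[x_j,y_j^{-1}].
\]
The products $x_{j+1}y_{j+1}$ and $y_{j+1}x_{j+1}$ are distinct reduced words in $x_j,y_j$. By induction, each pair $x_j,y_j$ therefore generates a free group of rank two. So $x_j$ is a nontrivial element of $\pi_1(\Sigma)^{(j)}$, and it is a word of length at most $L=4^{j-1}$ in $x_1,y_1$.

Draw this word using disjoint parallel copies of the two petals outside a small disc around the vertex, joined by at most $L$ chords inside the disc. Two chords cross at most once, so $i(x_j)\leq L^2/2=2^{4j-5}$. This is the bound in Theorem \ref{thm:der}. For Theorem \ref{thm:general}, choose $j$ with $k\leq2^{j-1}<2k$. Then $x_j\in\gamma_k(\pi_1(\Sigma))$ and $i(x_j)<8k^4$.
\end{proof}

\section{Blocks and the lower central series}\label{sec:blocks}

It remains to prove Theorem \ref{thm:blocks}. We mark some letters of $w$ and build matrices in which each marked letter advances a vector by one step.

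\begin{lemma}\label{lem:mark}
Let $w=u_0z_1u_1\cdots z_du_d$, where $d\geq1$, the $z_i$ are letters, and the $u_i$ are possibly empty words. Assume that
\begin{itemize}
\item[(a)] $z_{i+1}\neq z_i^{-1}$ for $1\leq i<d$, and
\item[(b)] neither $z_i$ nor $z_i^{-1}$ occurs in $u_{i-1}$ or in $u_i$, for $1\leq i\leq d$.
\end{itemize}
Then there is a homomorphism $\rho\colon F(S)\to U_{d+1}$ with $\rho(w)\neq1$.
\end{lemma}

\begin{proof}
Matrices act on row vectors, with basis $e_0,\ldots,e_d$. For a letter $y$, let $N_y$ send $e_{i-1}$ to $e_i$ whenever $z_i=y$, and kill all other basis vectors. Put
\[
\rho(y)=(1+N_y)(1+N_{y^{-1}})^{-1}.
\]
Then $\rho(y^{-1})=\rho(y)^{-1}$, so this defines a homomorphism to $U_{d+1}$. By (a) we have $N_yN_{y^{-1}}=0$, and hence
\begin{equation}\label{eq:rho}
\rho(y)=N_y+(1+N_{y^{-1}})^{-1}.
\end{equation}

Let $V_i$ be the span of $e_0,\ldots,e_{i-1}$, and let $A_i=e_i+V_i$. The matrix $N_y$ preserves $V_i$ unless $y=z_i$, and it kills $e_i$ unless $y=z_{i+1}$. By (b), every letter of $u_i$ therefore maps $A_i$ to itself. For $y=z_i$, the first term of \eqref{eq:rho} maps $A_{i-1}$ into $A_i$, and the second maps $A_{i-1}\subset V_i$ into $V_i$. So $z_i$ maps $A_{i-1}$ into $A_i$. Reading $w$ from left to right gives $e_0\rho(w)\in A_d$, and thus $e_0\rho(w)\neq e_0$.
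\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
Free reduction only deletes letters, so the reduced word for $w$ is a concatenation of at most $m$ nonempty blocks. Marking all of its letters and applying Lemma \ref{lem:mark} gives $d=\|w\|_S$. We now find a marking with $d\leq6m-3$.

Call two positions in this word \emph{twins} if they lie in the same block and carry inverse letters. A position has at most one twin, and twins are never adjacent. Call a set of positions \emph{good} if, whenever a member has a twin, some member lies strictly between the two. A union of good sets is good.

Every position $p$ lies in a good set with at most three members. If $p$ has no twin, take $\{p\}$. Otherwise, choose a closest pair of twins $s<s'$ in the closed interval between $p$ and its twin, and let $t=s+1$. Then $t$ lies strictly between $s$ and $s'$, and so also strictly between $p$ and its twin. If $t$ has no twin, take $\{p,t\}$. If it has one, that twin lies outside $[s,s']$ by the choice of the pair. Then one of $s,s'$ lies between $t$ and its twin, and we add that one to $\{p,t\}$.

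Now take the first position of the word, together with the two positions adjacent to each junction between consecutive blocks. These are at most $2m-1$ positions, so they lie in a good set of size $d\leq6m-3$. Mark the members of that set, and write $w=u_0z_1u_1\cdots z_du_d$ accordingly.

We check (a) and (b) on each stretch $z_iu_iz_{i+1}$, omitting $z_0$ and $z_{d+1}$ at the two ends. If $u_i$ is empty, we need only that the word is reduced. If $u_i$ is nonempty, the stretch has no two adjacent marked positions, so it contains no junction and lies in one block. It therefore repeats no letter, and by goodness it contains the twin of neither $z_i$ nor $z_{i+1}$. Thus (a) and (b) hold, and Lemma \ref{lem:mark} completes the proof.
\end{proof}

\end{document}
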